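# An elementary proof of posterior normality for Bayesian empirical likelihood in quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and He (2012) showed that the posterior formed from a fixed prior and the empirical likelihood of several regression quantiles is asymptotically normal. Their argument uses empirical process theory and an imported expansion of the empirical likelihood for nonsmooth estimating functions. This paper gives a short, self-contained proof that needs neither. An explicit choice of weights and the arithmetic–geometric mean inequality enclose the empirical likelihood between two products, so the Lagrange multiplier equation never appears. The expectation of the upper product controls the posterior tails, and the monotonicity of the quantile score supplies all the uniformity that is needed. The proof covers models with common parameters across quantiles, uses weaker assumptions, and gives convergence in total variation.

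## 1. Introduction

In the linear quantile regression model of Koenker and Bassett (1978), the $\tau$th conditional quantile of a response $Y$ given covariates $X\in\mathbb R^{p+1}$ is
$$
Q_\tau(Y\mid X)=X^\top\beta_0(\tau). \tag{1.1}
$$
Imposed at finitely many levels $\tau$, the model provides moment restrictions but no likelihood. The Bayesian empirical likelihood (BEL) approach of Lazar (2003) substitutes the empirical likelihood (EL) of Owen (1988) into the Bayes formula. Yang and He (2012) developed this approach for regression quantiles. Their main result, Theorem 3.2, states that the posterior is asymptotically normal around the maximum empirical likelihood estimator (MELE).

The original proof has three stages. Consistency of the MELE is obtained from Glivenko–Cantelli classes, the implicit function theorem and the uniform convergence of the Lagrange multiplier. The local expansions of the EL and the MELE are then taken from Lemma A.6 of Molanes Lopez, Van Keilegom and Veraverbeke (2009), whose conditions are checked with a Donsker theorem and Lemma 4.1 of He and Shao (1996). Finally, the tails are treated by dominated convergence. This last step requires more justification than it receives; see Remark 3.2.

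Other authors have studied posterior normality for moment restrictions. Chernozhukov and Hong (2003) gave a general theorem for quasi-posteriors, in which a uniform quadratic expansion and a separation property of the criterion are hypotheses to be verified. Zhong and Ghosh (2016) derived higher order expansions for BEL, Zhao, Ghosh, Rao and Wu (2020) treated survey data with possibly nondifferentiable estimating functions, and Sueishi (2024) established asymptotic equivalence results. For exponentially tilted EL, Chib, Shin and Simoni (2018) considered smooth moment functions, and Tang and Yang (2021) considered a penalized version that includes quantile regression. Brunel (2026) obtained Bernstein–von Mises theorems from convexity, but for log-concave posteriors. The EL considered here is a step function of the parameter and is not log-concave.

In this article, we prove the theorem of Yang and He directly from the definition of the EL. The only probabilistic tools are the inequalities of Markov and Chebyshev, Fatou's lemma and Fubini's theorem. The main saving comes from bounding the *expected* EL ratio at each fixed parameter value. Such a bound can be integrated against the prior, so no stochastic expansion is needed outside $n^{-1/2}$-neighborhoods of the true value.

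The individual devices have precedents. The weights in our lower bound are the least squares weights of Euclidean likelihood [Owen (2001)], which Namkoong (2026) also used to avoid the multiplier equation. Bounding the EL at a trial multiplier is part of the consistency argument of Newey and Smith (2004). Peng and Schick (2013) obtained a finite sample quadratic approximation of the same type as (A.3) below by analyzing the exact multiplier. Integrating an expected likelihood ratio is classical in Bayesian asymptotics; see Ibragimov and Has'minskii (1981), and Syring and Martin (2020) for Gibbs posteriors. Our use of monotone scores, on a grid and along rays, follows the practice in robust regression of Bickel (1975) and Jurečková (1977). The contribution here is the combination of these devices into a short and complete proof.

Section 2 fixes the notation, Section 3 states the results, and Section 4 comments on the method. All proofs are in the Appendix.

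## 2. Bayesian empirical likelihood for regression quantiles

Let $D=\{(X_i,Y_i):1\le i\le n\}$ consist of independent copies of $(X,Y)$, where the first coordinate of $X$ equals one. Suppose that (1.1) holds at levels $0<\tau_1<\dots<\tau_k<1$, and write $F_X$ for the conditional distribution function of $Y$.

Some coefficients may be shared by several levels. We list the distinct coefficients in a vector $\zeta\in\mathbb R^q$, with true value $\zeta_0$, and write $\beta(\tau_d)=A_d\zeta$. The matrix $A$ obtained by stacking $A_1,\dots,A_k$ has full column rank, and it is the identity when nothing is shared. Let $\iota\in\mathbb R^q$ have ones in the intercept coordinates and zeros elsewhere, so that
$$
X^\top A_d\,\iota=1,\qquad d=1,\dots,k. \tag{2.1}
$$

The quantile score $\psi_\tau(u)$ equals $1-\tau$, $0$ or $-\tau$ according as $u<0$, $u=0$ or $u>0$. It is nonincreasing in $u$. The estimating functions are
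$$
m_i(\zeta)=\bigl(\psi_{\tau_d}(Y_i-X_i^\top A_d\zeta)\,X_i\bigr)_{d=1,\dots,k}\in\mathbb R^{k(p+1)},
$$
and the EL ratio is
$$
\mathcal R(\zeta)=\max\Bigl\{\prod_{i=1}^n n\omega_i:\ \omega_i\ge0,\ \sum_{i=1}^n\omega_i=1,\ \sum_{i=1}^n\omega_i m_i(\zeta)=0\Bigr\}, \tag{2.2}
$$
with $\mathcal R(\zeta)=0$ if no weights are feasible. The ratio is upper semicontinuous in $(m_1,\dots,m_n)$, and hence jointly measurable in $D$ and $\zeta$. As in Yang and He (2012), the prior $p_0$ is a proper density, and the posterior is
$$
p(\zeta\mid D)\propto p_0(\zeta)\,\mathcal R(\zeta),\qquad \zeta\in\mathbb R^q. \tag{2.3}
$$

Put $\mu(\zeta)=E\,m_1(\zeta)$. The results are expressed through the matrices
$$
V_{11}=E\{m_1(\zeta_0)m_1(\zeta_0)^\top\},\qquad
V_{12}=-\frac{\partial\mu(\zeta)}{\partial\zeta}\Big|_{\zeta=\zeta_0},\qquad
J=V_{12}^\top V_{11}^{-1}V_{12},\qquad J_n=nJ.
$$
The original statement presupposes that the derivative $V_{12}$ exists, and so do ours. That is, $\mu$ is differentiable at the single point $\zeta_0$. When $F_X$ is continuous, $\mu(\zeta_0)=0$ and $V_{11}=\Psi\otimes E(XX^\top)$, where $\Psi_{dl}=\tau_d\wedge\tau_l-\tau_d\tau_l$.

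## 3. Asymptotic properties

### 3.1. Consistency of the MELE

Fix a set $\Theta\subset\mathbb R^q$ that contains a neighborhood of $\zeta_0$. It may be a compact neighborhood, as in the original proof, or all of $\mathbb R^q$. For given data, $\mathcal R$ takes finitely many values, so it attains its maximum over $\Theta$. The MELE $\hat\zeta$ is any measurable choice of maximizer.

**Assumption 3.1.** The support of $X$ is bounded.

**Assumption 3.2.** For each $X$ in the support, $F_X$ is continuous and has a positive derivative $f_X$ at each of the points $X^\top\beta_0(\tau_d)$, $d=1,\dots,k$.

**Assumption 3.3.** The matrix $V_{11}$ is positive definite.

These conditions follow from Assumptions 3.2–3.5 of Yang and He (2012). We do not need second derivatives of $F_X$, nor their Assumption 3.1 on the feasibility of (2.2).

**Theorem 3.1.** *Under Assumptions 3.1–3.3, $J$ is positive definite, and*
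$$
n^{1/2}(\hat\zeta-\zeta_0)=J^{-1}V_{12}^\top V_{11}^{-1}M_n+o_p(1),
$$
*where $M_n=n^{-1/2}\sum_{i=1}^n m_i(\zeta_0)=O_p(1)$.*

### 3.2. Asymptotic normality of the posterior

The following condition on the prior is implied by Assumption 3.6 of Yang and He (2012), which asks for a bounded derivative of $\log p_0$ near $\zeta_0$.

**Assumption 3.4.** The density $p_0$ is continuous and positive at $\zeta_0$.

**Theorem 3.2.** *Under Assumptions 3.1–3.4, the posterior (2.3) is well defined with probability tending to one, and*
$$
p(\zeta\mid D)=\frac{(\det J_n)^{1/2}}{(2\pi)^{q/2}}
\exp\Bigl\{-\tfrac12(\zeta-\hat\zeta)^\top J_n(\zeta-\hat\zeta)+R_n(\zeta)\Bigr\}, \tag{3.1}
$$
*where $\sup_{\|\zeta-\zeta_0\|\le Kn^{-1/2}}|R_n(\zeta)|=o_p(1)$ for every $K<\infty$. Moreover, the total variation distance between the posterior distribution of $J_n^{1/2}(\zeta-\hat\zeta)$ and $N(0,I)$ tends to zero in probability.*

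This contains both assertions of Theorem 3.2 of Yang and He (2012), together with the reduced parameter case of their Remark 3.1. It also identifies the normalizing constant, and the positive definiteness of $J_n$ is now a conclusion.

**Remark 3.1.** Property (2.1) is used only in Lemma A.2. The theorems therefore extend to any $A$ of full column rank, even if no vector $\iota$ satisfies (2.1), provided that $\mu$ is differentiable at the true value in the unrestricted parameter. One applies that lemma to the unrestricted model and restricts its conclusion to the range of $A$.

**Remark 3.2.** A local expansion says nothing about posterior mass far from $\zeta_0$. The original proof handles this mass by dominated convergence with the bound $p_0\mathcal R\le p_0$. In the variable $n^{1/2}(\zeta-\hat\zeta)$, however, that majorant depends on $n$ and has integral $n^{q/2}$. Inequality (A.12) below supplies the missing estimate, with no condition on the tails of the proper prior.

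## 4. Discussion

The proof separates two properties of the quantile estimating functions. Boundedness gives the three inequalities of Lemma A.1, which hold for any bounded moment restrictions, smooth or not. Monotonicity turns pointwise convergence into uniform convergence, and local identification into global identification. The root-$n$ rate of the MELE then follows in one step, without a preliminary consistency argument. The number of restrictions may exceed the number of parameters throughout.

The likelihood expansion (A.10) does not involve the prior, so it can also be combined with priors that depend on $n$. If the log prior is a concave quadratic up to a uniform $o(1)$ error on $n^{-1/2}$-neighborhoods of $\zeta_0$, as it is for normal priors, completing the square gives the local expansion in Theorem 3.3 of Yang and He (2012). We make no claim about the posterior tails for such priors.

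## Appendix: Proofs

Assumptions 3.1–3.3 are in force. Choose a constant $B$ with $k^{1/2}\|X\|\le B$, so that $\|m_i(\zeta)\|\le B$ for all $\zeta$. On $\mathbb R^q$ we use the norm $\|h\|_A=\|Ah\|$, for which $|X^\top A_dh|\le B\|h\|_A$. Write $G=-V_{12}$ and $\zeta_h=\zeta_0+n^{-1/2}h$, and set
$$
\bar m(\zeta)=\frac1n\sum_{i=1}^n m_i(\zeta),\qquad
W(\zeta)=\frac1n\sum_{i=1}^n m_i(\zeta)m_i(\zeta)^\top,\qquad
S_n(h)=n^{1/2}\,\bar m(\zeta_h).
$$
Then $M_n=S_n(0)$, and $M_n=O_p(1)$ because $E\|M_n\|^2\le B^2$. Statements about suprema may be read in outer probability.

### A.1. Preparatory results

The first lemma contains everything we use about the EL.

**Lemma A.1.** *For every $n$ and $\zeta$,*
$$
\mathcal R(\zeta)\le\exp\{-n\|\bar m(\zeta)\|^2/(8B^2)\}, \tag{A.1}
$$
$$
E\,\mathcal R(\zeta)\le\exp\{-n\|\mu(\zeta)\|^2/(8B^2)\}. \tag{A.2}
$$
*Suppressing $\zeta$, suppose that $W$ is invertible and $\rho=B\|W^{-1}\bar m\|\le1/2$. Then, with $T=n\bar m^\top W^{-1}\bar m$,*
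$$
|\log\mathcal R+T/2|\le\rho T. \tag{A.3}
$$

*Proof.* Let $\|\lambda\|\le1/(2B)$. For any feasible weights, the nonnegative numbers $n\omega_i(1+\lambda^\top m_i)$ have average one, so their product is at most one. Since $(1+t)^{-1}\le1-t+2t^2$ for $|t|\le1/2$, we obtain
$$
\mathcal R\le\prod_{i=1}^n(1+\lambda^\top m_i)^{-1}\le\prod_{i=1}^n\bigl(1-\lambda^\top m_i+2B^2\|\lambda\|^2\bigr). \tag{A.4}
$$
This also holds when no weights are feasible. Taking $\lambda=\bar m/(4B^2)$ and using $1+x\le e^x$ gives (A.1). For the nonrandom choice $\lambda=\mu/(4B^2)$, the factors on the right are independent with mean $1-\|\mu\|^2/(8B^2)$, which gives (A.2).

For (A.3), take $\lambda=W^{-1}\bar m$ and $t_i=\lambda^\top m_i$, so that $|t_i|\le\rho$. Direct calculation gives
$$
\sum_i(1-t_i)m_i=0,\qquad \sum_i t_i=\sum_i t_i^2=T\le n/4.
$$
The weights $\omega_i=(1-t_i)/(n-T)$ are therefore feasible. By $(1-T/n)^{-n}\ge e^T$ and (A.4),
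$$
T+\sum_i\log(1-t_i)\le\log\mathcal R\le-\sum_i\log(1+t_i).
$$
Since $|\log(1+t)-t+t^2/2|\le|t|^3$ for $|t|\le1/2$, both ends differ from $-T/2$ by at most $\sum_i|t_i|^3\le\rho T$. $\square$

The next two lemmas describe the estimating functions near $\zeta_0$ and away from it.

**Lemma A.2.** *For every $K<\infty$, uniformly in $\|h\|_A\le K$,*
$$
W(\zeta_h)=V_{11}+o_p(1),\qquad S_n(h)=M_n+Gh+o_p(1).
$$

*Proof.* Let $I_{ni}$ be the indicator that $|Y_i-X_i^\top\beta_0(\tau_d)|\le BKn^{-1/2}$ for some $d$. Continuity of $F_X$ gives $EI_{n1}\to0$. If $I_{ni}=0$, then $m_i(\zeta_h)=m_i(\zeta_0)$ for all $\|h\|_A\le K$. Hence
$$
\sup_{\|h\|_A\le K}\|W(\zeta_h)-W(\zeta_0)\|\le\frac{2B^2}{n}\sum_iI_{ni}=o_p(1).
$$
Chebyshev's inequality gives $W(\zeta_0)=V_{11}+o_p(1)$, and the first claim follows.

For fixed $h$ in the ball, $S_n(h)-M_n$ has mean $n^{1/2}\mu(\zeta_h)\to Gh$, and its covariance matrix has trace at most $4B^2EI_{n1}\to0$. As $K$ is arbitrary, the second claim holds at each fixed $h\in\mathbb R^q$.

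To make it uniform, fix $g\in\mathbb R^q$ and $\varepsilon>0$, and put $g^\pm=g\pm B\varepsilon\iota$. By (2.1), whenever $\|h-g\|_A\le\varepsilon$,
$$
X_i^\top A_d\zeta_{g^-}\le X_i^\top A_d\zeta_h\le X_i^\top A_d\zeta_{g^+}.
$$
So each score $\psi_{\tau_d}(Y_i-X_i^\top A_d\zeta_h)$ lies between its values at $g^-$ and $g^+$. The sum of the $k$ scores of observation $i$ is $(A\iota)^\top m_i(\zeta_h)$. Therefore
$$
\sup_{\|h-g\|_A\le\varepsilon}\|S_n(h)-S_n(g)\|
\le B(A\iota)^\top\{S_n(g^+)-S_n(g^-)\}
=2B^2\varepsilon\,(A\iota)^\top G\iota+o_p(1).
$$
Cover $\{\|h\|_A\le K\}$ by finitely many such balls, and use the pointwise result at their centers. The supremum of $\|S_n(h)-M_n-Gh\|$ is then at most $C\varepsilon+o_p(1)$, where $C$ does not depend on $\varepsilon$. Since $\varepsilon$ is arbitrary, the second claim follows. $\square$

**Lemma A.3.** *The matrix $G$ has full column rank. There are $c,\delta>0$ such that*
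$$
\|\mu(\zeta)\|\ge c\min(\|\zeta-\zeta_0\|_A,\delta)\qquad\text{for all }\zeta\in\mathbb R^q, \tag{A.5}
$$
*and, for each fixed $K>0$,*
$$
\inf_{\|h\|_A\ge K}\|S_n(h)\|\ge2cK-\|M_n\|-o_p(1). \tag{A.6}
$$

*Proof.* Let $\|v\|_A=1$ and $z_d=X_1^\top A_dv$. The function
$$
t\longmapsto(Av)^\top m_1(\zeta_0+tv)=\sum_{d=1}^k z_d\,\psi_{\tau_d}\bigl(Y_1-X_1^\top\beta_0(\tau_d)-tz_d\bigr) \tag{A.7}
$$
is nondecreasing. Its conditional expectation given $X_1$ vanishes at $t=0$, and so is nonnegative for $t>0$. Divide this conditional expectation by $t$ and let $t\downarrow0$. Fatou's lemma gives
$$
(Av)^\top Gv\ge\sum_{d=1}^kE\bigl\{f_{X_1}(X_1^\top\beta_0(\tau_d))\,z_d^2\bigr\}>0.
$$
The last inequality holds because the derivatives are positive, some $A_dv$ is nonzero, and $E(XX^\top)$ is positive definite by Assumption 3.3. Thus $G$ has full column rank. By compactness, there is $c>0$ with $(Av)^\top Gv\ge2c$ whenever $\|v\|_A=1$.

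Differentiability at $\zeta_0$ now gives $\delta>0$ such that $(Av)^\top\mu(\zeta_0+tv)\ge ct$ for all such $v$ and $0\le t\le\delta$. By the monotonicity of (A.7), the left-hand side is at least $c\delta$ for $t>\delta$. Since $\|Av\|=1$, this proves (A.5).

Similarly, monotonicity and Lemma A.2 give, uniformly in $t\ge K$ and $\|v\|_A=1$,
$$
\|S_n(tv)\|\ge(Av)^\top S_n(tv)\ge(Av)^\top S_n(Kv)\ge2cK-\|M_n\|-o_p(1).
$$
This is (A.6). $\square$

### A.2. Consistency of the MELE

*Proof of Theorem 3.1.* The matrix $J=G^\top V_{11}^{-1}G$ is positive definite by Lemma A.3. By Lemma A.2, with probability tending to one $W(\zeta_h)$ is invertible for all $\|h\|_A\le K$. On this ball, the quantities in (A.3) satisfy $\rho=O_p(n^{-1/2})$ and $T=O_p(1)$ uniformly. Hence, uniformly on every fixed ball,
$$
\begin{aligned}
\log\mathcal R(\zeta_h)&=-\tfrac12(M_n+Gh)^\top V_{11}^{-1}(M_n+Gh)+o_p(1)\\
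&=\kappa_n-\tfrac12(h-h_n)^\top J(h-h_n)+o_p(1),
\end{aligned} \tag{A.8}
$$
where $h_n=-J^{-1}G^\top V_{11}^{-1}M_n$ and $\kappa_n=\tfrac12(h_n^\top Jh_n-M_n^\top V_{11}^{-1}M_n)$ are both $O_p(1)$.

Let $\hat h=n^{1/2}(\hat\zeta-\zeta_0)$. By (A.1), the definition of $\hat\zeta$, and (A.8) at $h=0$,
$$
\|S_n(\hat h)\|^2\le-8B^2\log\mathcal R(\hat\zeta)\le-8B^2\log\mathcal R(\zeta_0)=O_p(1). \tag{A.9}
$$
For each $K$, (A.6) gives
$$
P(\|\hat h\|_A\ge K)\le P\bigl(\|S_n(\hat h)\|+\|M_n\|\ge cK\bigr)+o(1).
$$
Together with (A.9), this shows that $\hat h=O_p(1)$. We may therefore evaluate (A.8) at both $\hat h$ and $h_n$. With probability tending to one $\zeta_{h_n}\in\Theta$, and then
$$
0\le\log\mathcal R(\hat\zeta)-\log\mathcal R(\zeta_{h_n})=-\tfrac12(\hat h-h_n)^\top J(\hat h-h_n)+o_p(1).
$$
It follows that $\hat h=h_n+o_p(1)$, as claimed. $\square$

### A.3. Asymptotic normality of the posterior

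*Proof of Theorem 3.2.* By (A.8) and Theorem 3.1, uniformly on every fixed ball,
$$
\log\mathcal R(\zeta_h)=\kappa_n-\tfrac12(h-\hat h)^\top J(h-\hat h)+o_p(1). \tag{A.10}
$$
Let $u_n(h)=p_0(\zeta_h)\mathcal R(\zeta_h)$ be the unnormalized posterior density of $h$, and let $\phi_n$ be the density of $N(\hat h,J^{-1})$. Put
$$
a_n=p_0(\zeta_0)\,e^{\kappa_n}(2\pi)^{q/2}(\det J)^{-1/2}.
$$
By Assumption 3.4 and (A.10), $a_n^{-1}=O_p(1)$ and, for every $K$,
$$
u_n(h)/a_n=\phi_n(h)\exp\{o_p(1)\}\qquad\text{uniformly in }\|h\|_A\le K. \tag{A.11}
$$

For the tails, decrease $\delta$ in (A.5) so that $p_0(\zeta)\le2p_0(\zeta_0)$ when $\|\zeta-\zeta_0\|_A\le\delta$, and put $\gamma=c^2/(8B^2)$. By (A.2) and (A.5),
$$
E\,\mathcal R(\zeta_h)\le\exp\{-\gamma\min(\|h\|_A^2,n\delta^2)\}.
$$
Apply Fubini's theorem, split the integral at $\|h\|_A=n^{1/2}\delta$, and use $\int p_0(\zeta_h)\,dh=n^{q/2}$. This gives
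$$
E\int_{\|h\|_A>K}u_n(h)\,dh\le2p_0(\zeta_0)\int_{\|h\|_A>K}e^{-\gamma\|h\|_A^2}\,dh+n^{q/2}e^{-\gamma n\delta^2}. \tag{A.12}
$$

For each fixed $K$, (A.11) implies
$$
\int|u_n/a_n-\phi_n|\,dh\le o_p(1)+a_n^{-1}\int_{\|h\|_A>K}u_n\,dh+\int_{\|h\|_A>K}\phi_n\,dh.
$$
Let $n\to\infty$ and then $K\to\infty$. The second term tends to zero in probability by (A.12), Markov's inequality and $a_n^{-1}=O_p(1)$. So does the third, because $\hat h=O_p(1)$. The left-hand side does not depend on $K$, and is therefore $o_p(1)$.

In particular, $Z_n=a_n^{-1}\int u_n\,dh\to1$ in probability. Thus the posterior of $h$ is well defined with probability tending to one, and its density is $u_n/(a_nZ_n)$. Expansion (3.1) follows from (A.11) on changing variables back to $\zeta$. Finally,
$$
\int\Bigl|\frac{u_n}{a_nZ_n}-\phi_n\Bigr|\,dh\le|1-Z_n|+\int|u_n/a_n-\phi_n|\,dh=o_p(1).
$$
The bijection $h\mapsto J^{1/2}(h-\hat h)=J_n^{1/2}(\zeta_h-\hat\zeta)$ preserves total variation distance and carries $N(\hat h,J^{-1})$ to $N(0,I)$. This proves the last assertion. $\square$
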